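# Traveling length and minimal traveling time in correlated percolation networks: the homogeneous limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tracer flow between two wells a distance $r$ apart in a two-dimensional critical percolation network, generated by a Gaussian field whose correlations decay with exponent $\gamma$. Simulations at $\gamma=0.5$ have suggested that the exponents $d_l$ and $d_t$ of the traveling length and the minimal traveling time lie between their uncorrelated and homogeneous values. We prove that $d_l>1$ and $d_t<2$ for every $\gamma$, and that $d_l\to1$ and $d_t\to2$ as $\gamma\to0$, the limit of large $r$ being taken first. For small $\gamma$ both exponents are therefore strictly intermediate, and each takes infinitely many values. The main step is a proof that the resistance exponent of the critical network tends to 0. The backbone dimension then tends to 2. Published fits give $16/41$ and $39/20$ for these two limits.

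## I. INTRODUCTION

When water or gas is injected into a reservoir to drive oil toward a production well, the useful life of that well depends on how soon the injected fluid reaches it. In poorly connected rock this time is set by a few conducting channels, whose geometry is commonly modeled by a critical percolation cluster. If the two fluids have equal viscosity, the front can be represented by tracers carried along the streamlines. Simulations of uncorrelated networks [1,2] show that the typical traveling length and the minimal traveling time grow with the well separation as $r^{d_l}$ and $r^{d_t}$, with $d_l\approx1.21$ and $d_t\approx1.33$ at fixed flow rate. A homogeneous medium has $d_l=1$ and $d_t=2$.

The permeability of sedimentary rock is correlated over long distances. This is usually modeled by thresholding a Gaussian field with correlations $R^{-\gamma}$ [3,4], which should change the critical behavior when $\gamma<3/2$ [5]. Araújo *et al.* [6] simulated tracer flow at $\gamma=0.5$ and found $d_l=1.13\pm0.02$ and $d_t=1.75\pm0.03$. They concluded that correlated networks are intermediate between the uncorrelated and homogeneous cases. Schrenk *et al.* [7] later measured related exponents over the whole range of $\gamma$ and proposed formulas for them. As $\gamma\to0$ these formulas give 1 for the shortest-path dimension, but $39/20$ for the backbone dimension and $16/41$ for the resistance exponent. Even the most strongly correlated critical network would then conduct very differently from a homogeneous one.

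Few rigorous results bear on this question. Aizenman and Burchard [8] showed that paths in uncorrelated critical percolation are fractal, and Vernotte [9] extended this to smooth Gaussian fields with rapidly decaying correlations. For the logarithmically correlated Gaussian free field, Ding and Li [10] found level-set paths of nearly linear length. Biskup, Ding, and Goswami [11] showed that conductances exponential in that field give a resistance growing more slowly than any power. These results do not control the exponents at small $\gamma>0$. Such a field looks logarithmic over only about $1/\gamma$ octaves, while a critical path passes through bottlenecks on arbitrarily many.

Here we prove that both dynamical exponents differ from their homogeneous values for every $\gamma$, and converge to those values as $\gamma\to0$. This establishes the ordering proposed in Ref. [6] for all sufficiently strong correlations and corrects two of the limits proposed in Ref. [7].

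Section II defines the network and the flow. Section III states the results and proves them, and Sec. IV discusses their scope.

## II. MODEL

We use bond percolation on $\mathbb Z^2$, rather than the site version of Ref. [6], so that the threshold is fixed by duality. Each bond $e$ is identified with its midpoint and carries a centered Gaussian variable with

$$\langle u(e)^2\rangle=1,\qquad \langle u(e)u(e')\rangle=\lambda|e-e'|^{-\gamma}\quad(e\neq e'),\qquad 0<\gamma<2. \tag{1}$$

A bond is open if $u(e)>0$. The symmetry $u\to-u$ makes this the self-dual critical point.

We carry out the filtering one scale at a time. Let $\chi\ge0$ be smooth and radial, with $\int\chi^2=1$ and $\chi(x)=0$ for $|x|\ge1/2$. Let $W$ be white noise, and put

$$u_R(x)=\int_{s_0}^{R}\!\int_{\mathbb R^2}a_s\,s^{-3/2}\chi\!\left(\frac{x-z}{s}\right)W(dz\,ds),\qquad a_s=a_1s^{-\gamma/2}. \tag{2}$$

The covariance of $u=u_\infty$ is $\int_{s_0}^\infty a_s^2(\chi*\chi)(x/s)\,ds/s$. For $s_0\le1/2$ and suitable $a_1$ this is exactly Eq. (1). Varying $s_0$ gives every amplitude $0<\lambda\le\lambda_\gamma$, where $\lambda_\gamma\to1$ as $\gamma\to0$, and we allow any of these.

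We write $nQ$ for the square concentric with $Q$ and $n$ times larger. Constants $c,C$ may change from line to line. We need four standard facts.

(i) *Crossings.* The values of $u_R$ on a set depend only on the noise within distance $R/2$ of it. The covariance is nonnegative, so the FKG inequality holds [12]. For any symmetric FKG bond percolation, the probability of crossing a rectangle the long way is at least the image of the probability of crossing it the short way under an increasing homeomorphism of $[0,1]$, which depends only on the aspect ratio [13]. By self-duality, an annulus of fixed shape and any size thus contains a circuit of $\{u_R>0\}$ with probability at least $c$, for all $R\le\infty$.

(ii) *Bumps.* Let $U$ be a square of side comparable to $s\le R$, and $U^+$ its $s/2$-neighborhood. Projecting the noise on the indicator of $U^+\times[s/2,s]$ gives $u_R=Z\varphi+(\text{an independent field})$, where $Z$ is Gaussian with variance of order 1. The deterministic *bump* $\varphi$ satisfies $0\le\varphi\le Ca_s$ and $|\nabla\varphi|\le Ca_s/s$. It is at least $a_s$ on $U$ and vanishes beyond distance $s$ from $U$. Adding $\eta\varphi$ to the field changes its law by at most $C|\eta|$ in total variation. A probability that is bounded below stays bounded below when a bounded multiple of $\varphi$ is added.

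(iii) *Gaussian bounds.* On a square of side $s$, the supremum of $(s/a_s)|\nabla(u_R-u_s)|$ has a Gaussian tail, uniformly in $\gamma$, $s$, and $R\le\infty$. The supremum of $|u_R-u_s|$ has a Gaussian tail on the scale of its standard deviation plus $a_s$.

(iv) *Peierls bound.* Suppose the cells of an annulus of fixed shape, $n$ cells wide, are bad with small enough probability and with finite-range dependence. Then, except with probability $Ce^{-cn}$, every chain of cells across it contains at least $cn$ good cells.

The reservoir is a square of side $L$ with impermeable walls. The wells $A$ and $B$ are a distance $r$ apart and lie in the concentric square of side $L/4$. We condition on the event $J$ that an open path joins them within the concentric square of side $L/2$. Since a square is crossed with probability at least $c$, each well has an open arm of length $L$ with probability at least $c/L$. Joining the arms by a circuit and using FKG gives $P(J)\ge cL^{-2}$.

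Open bonds have unit conductance, and a unit flux passes from $A$ to $B$. Let $i_e$ be the magnitude of the flux in bond $e$. A tracer chooses each outgoing bond with probability proportional to $i_e$ and spends time $1/i_e$ in it. Let $l$ be its traveling length and $t_{\min}$ the least possible traveling time. Let $M_{bb}$ be the number of bonds carrying flux, and $\Omega=\sum_e i_e^2$ the resistance between the wells.

A tracer uses bond $e$ with probability $i_e$. Its mean length is therefore $\bar l=\sum_e i_e$, and its mean time is $M_{bb}$. Along any tracer path the $i_e$ add up to the pressure drop $\Omega$. The Cauchy–Schwarz inequality gives

$$r\le\bar l\le(M_{bb}\Omega)^{1/2},\qquad r^2/\Omega\le t_{\min}\le M_{bb}\le CL^2. \tag{3}$$

## III. RESULTS

### A. The dynamical exponents

**Theorem 1.** *For every $\epsilon>0$ there is $\gamma_0>0$ such that the following holds for every $\gamma<\gamma_0$. Given $J$, with probability $1-O(L^{-10})$,*

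$$\Omega\le L^{\epsilon},\qquad \bar l\le CL^{1+\epsilon/2},\qquad t_{\min}\ge r^2L^{-\epsilon}.$$

**Theorem 2.** *For every $0<\gamma<2$, and also for uncorrelated critical percolation, there is $c>0$ such that the following holds for $L\le r^2$. Given $J$, with probability $1-O(r^{-10})$, every open path from $A$ to $B$ has at least $r^{1+c}$ bonds, and $t_{\min}\le M_{bb}\le L^2r^{-c}$.*

The implied constants may depend on $\gamma$ and $\lambda$. The errors are small enough that one may also require the wells to lie on a cluster spanning the reservoir, as in Ref. [6].

To define exponents, let $r\to\infty$ with $L=r^{1+o(1)}$, which allows $L\gg r$. We do not assume that the exponents exist. We let $d_l$, $d_t$, $d_{bb}$, and $d_\Omega$ denote any limit points of $\log z^*/\log r$, where $z^*$ is the median, or any other fixed quantile, of $l$, $t_{\min}$, $M_{bb}$, or $\Omega$. For $\gamma<\gamma_0(\epsilon)$ the theorems give

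$$1<d_l\le1+\epsilon/2,\qquad 2-\epsilon\le d_t\le d_{bb}<2,\qquad d_\Omega\le\epsilon\qquad\text{(correlated)}, \tag{4}$$

whereas, for a fixed $c>0$,

$$d_l\ge1+c,\qquad d_t\le2-c\qquad\text{(uncorrelated)}. \tag{5}$$

For small $\gamma$, both exponents thus lie strictly between their homogeneous and uncorrelated values.

The proof of Theorem 1 follows the resistance from scale to scale, together with the *margin* by which a path exceeds the threshold, measured in units of $a_R$. A small margin can be raised slightly by rerouting the path, except in a few places. At a large margin the finer network acts as a lognormal medium, whose resistance does not grow as a power. Small $\gamma$ ensures that the unit $a_R$ changes slowly with $R$.

In Secs. III B–E, scales are rounded to powers of two. Constants do not depend on $\gamma$ or $\lambda$ unless stated, but the meaning of "large $R$" may.

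### B. Width of the critical window

We first show that a shift of order $a_R$ makes the network strongly connected. This is the window predicted in Ref. [5]. The proof applies the OSSS inequality [14] to a multiscale noise, as in Ref. [15], and explores interfaces from a random line, as in Ref. [16].

**Lemma 1.** *Let $\gamma$ be below a universal constant. Consider a square annulus whose radii are fixed multiples of $R$. For $M\ge1$ and large $R$, it contains a circuit of $\{u_R>-Ma_R\}$ except with probability $Ce^{-M^{3/2}}$. The same holds for dual circuits of $\{u_R<Ma_R\}$.*

*Proof. Step 1.* We claim that, for any level $\phi$ and $1\le s\le R$, an interface of $\{u_R>\phi\}$ runs from distance $s$ to distance $R$ of a given point with probability at most $C(s/R)^{c_0}$. Here $0<c_0\le1/2$ is universal.

Let $s_j=4^js$, and let $A_j$ be the square annulus with radii $4s_j$ and $8s_j$. There are $k=\log_4(R/s)-O(1)$ such annuli. On $A_j$ write $u_R=u_{s_j}+g_j$. The regions of noise that determine $u_{s_j}$ on $A_j$ are disjoint, and they affect no $g_i$ on $A_i$. Given the $g_j$, the annuli are therefore independent.

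Let $G_i$ be the supremum of $(s_i/a_{s_i})|\nabla(u_{\min(s_{i+1},R)}-u_{s_i})|$ on the square of radius $8s_i$. The $G_i$ are independent, with bounded exponential moments by (iii), and

$$\operatorname{osc}_{A_j}g_j\le Ca_{s_j}\sum_{i\ge j}4^{j-i}G_i.$$

Except with probability $Ce^{-k}$, at least half of the annuli thus have oscillation at most $C'a_{s_j}$. In such an annulus, $g_j-\phi$ is everywhere at least $-C'a_{s_j}$ or everywhere at most $C'a_{s_j}$. By (i) and (ii), there is an open circuit in the first case, and a dual circuit in the second, with probability at least $c$. Either one stops the interface, which proves the claim.

*Step 2.* Define $u_R$ on a torus of side $16R$. Let $T$ be the supremum of the levels $\phi$ at which $\{u_R>\phi\}$ contains a noncontractible cycle. By duality $P(T>0)\ge1/2$.

To decide whether $T>\phi$, choose a horizontal and a vertical line uniformly at random, and trace all interfaces that meet them. Every noncontractible interface is found, and if there is one then $T>\phi$. If there is none, exactly one cluster, open or dual, lies outside all interfaces, and $T>\phi$ exactly when it is open. Its type is given by the parity of the number of interfaces around the intersection of the two lines. All of these have been traced.

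Divide the noise into independent blocks, each a square of side $s$ times the range of scales $(s/2,s]$, with all scales below 1 forming one range. By Step 1, the exploration reads a block $i$ of scale $s$ with probability $\delta_i\le C(s/R)^{c_0}$. The OSSS inequality states that

$$P(T\le\phi)P(T>\phi)\le\sum_i\delta_iI_i,$$

where $I_i$ is the probability that resampling block $i$ changes the outcome.

Let $\sigma_i(e)$ be the standard deviation of the contribution of block $i$ to $u_R(e)$. Rotate this block continuously into an independent copy, through an angle $\pi/2$. At each angle the velocity of the field is independent of the field. Also $T$ is a maximum of minima of bond values, so its gradient is the unit vector at the bond $e^*$ where it is attained. For smooth increasing $\Theta$, the mean absolute change of $\Theta(T)$ is therefore at most $\frac\pi2E[\Theta'(T)\sigma_i(e^*)]$.

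The sum of $\sigma_i(e)$ over the blocks of scale $s$ is at most $Ca_s$, or at most $C$ for the lowest range. Letting $\Theta$ tend to a step function, we obtain for almost every $\phi$

$$P(T\le\phi)P(T>\phi)\le C\Big[R^{-c_0}+\sum_sa_s(s/R)^{c_0}\Big]\rho(\phi)\le Ca_R\,\rho(\phi).$$

Here $\rho$ is the density of $T$, and we took $\gamma\le c_0$ and $R$ large. Integration gives $P(T\le-Ma_R)\le e^{-cM}$.

A noncontractible cycle crosses one of a bounded number of $R\times3R$ rectangles the short way. By FKG, each such crossing at level $-Ma_R$ has probability tending to 1 as $M\to\infty$. By (i), so does a circuit in $3Q\setminus Q$, for $Q$ of side $R$. This convergence is uniform in $\gamma$ and in large $R$.

*Step 3.* Fix $M_0$ so that the last probability is close enough to 1 for (iv), and take $s\approx R/M^2$. The given annulus then contains a circuit of $\{u_s>-M_0a_s\}$, except with probability $Ce^{-cM^2}$. We have $a_s\le CM^\gamma a_R$. By (iii), $|u_R-u_s|\le Ma_R/2$ on the annulus, except with probability $CM^4\exp(-cM^{2-2\gamma}/\log M)$. For $\gamma\le1/10$ and large $M$ this proves the lemma, and bounded $M$ is absorbed in $C$. ∎

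### C. Change of scale and the number of crossing clusters

Let $Q$ have side $R$. We represent the scales above $R$ by a deterministic Lipschitz function $g$ on $5Q$, and write

$$w=u_R+g,\qquad D=(R/a_R)\operatorname{Lip}(g).$$

For a nonnegative function $X$ of $w$, define

$$\|X\|_p=\sup_g\big(e^{-D}E[X^p]\big)^{1/p}.$$

Constants in $g$ do not affect $D$, so this norm covers all levels.

For a blocking factor $\Lambda$, divide $4Q$ into *cells* $q$ of side $s=R/\Lambda$, and let $f=u_R-u_s$. Conditioning on $f$ will mean conditioning on the noise at scales above $s$. Each cell then sees $u_s$ in the environment $g+f$. By (iii),

$$D^*:=(s/a_s)\operatorname{Lip}(g+f)\le D/\Lambda+G,\qquad P(G>t)\le C\Lambda^2e^{-ct^2}.$$

We call $f$ *calm* if $D^*\le(\log\Lambda)^{2/3}$.

Rare events will have to be separated from the cell where some quantity is largest. We call an event $\mathcal B$ *spread* if, for every cell $q$, it is contained in an event $\mathcal B_q$ that is determined by $f$ and by noise not affecting $u_s$ on $5q$. Its *weight* is $\max_qP(\mathcal B_q,\ f\text{ calm})$.

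**Lemma 2.** *Let $X_q\ge0$ depend on $f$ and on $u_s$ in $5q$, with $E[X_q^p\mid f]\le x^pe^{D^*}$. Put $X=\max_qX_q$. Then*

$$E[X^p]\le C\Lambda^4x^pe^{D/\Lambda}. \tag{6}$$

*If $\mathcal B$ is spread, with weight at most $\Lambda^{-\alpha}e^D$, then*

$$E[X^p;\ \mathcal B\text{ occurs or }f\text{ is not calm}]\le C_\alpha\Lambda^{3-\alpha}x^pe^D. \tag{7}$$

*Proof.* Bound the maximum by the sum over the $C\Lambda^2$ cells. Then (6) follows from $E[e^G]\le C\Lambda^2$. For calm $f$ we have $e^{D^*}\le\Lambda$, and $X_q$ is independent of $\mathcal B_q$ given $f$. If $f$ is not calm, either $G$ or $D/\Lambda$ exceeds $\frac12(\log\Lambda)^{2/3}$. In the first case the contribution to $E[e^G]$ is smaller than any power of $1/\Lambda$. In the second, $e^{D/\Lambda}\le e^{D-c\Lambda}$. ∎

Let $N(Q)$ be the number of clusters of $\{w>0\}$ in $3Q$ that meet both $Q$ and $\partial(3Q)$. We will often use the following *ring bound*. If distinct clusters of a domain all cross a ring of small squares $q$, each with $3q$ inside the domain, then their number is at most $\sum_qN(q)$.

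**Lemma 3.** *For each $p\ge1$ there is $C_p$ such that $\|N(Q)\|_p\le C_p$ for sufficiently small $\gamma$ and large $R$.*

The idea, related to the uniqueness argument of Ref. [17], is that many crossing clusters would merge under a rise of the field faster than a Gaussian shift allows.

*Proof.* Let $n(R)=\|N(Q)\|_p^p$, which is finite because $N\le CR$. Let $F\ge N$ be the number of clusters of $3Q$ that meet both $2Q$ and $\partial(3Q)$. Opening a bond in $2Q$ cannot increase $F$. For $b\ge0$ supported in $2Q$, the quantity

$$\Delta(b)=-\frac{d}{dt}E[F(w+tb)^p]\Big|_{t=0}$$

is therefore nonnegative, and it is linear in $b$. Let $\varphi$ be the bump of scale $R/8$ for $\frac32Q$, with coefficient $Z$. Bound $F$ by a ring of squares of side $R/16$ and condition on the larger scales. This gives

$$\Delta(\varphi)\le CE[|Z|F^p]\le C_p\,n(R/16)\,e^D. \tag{8}$$

To bound $\Delta(\varphi)$ from below, take $\Lambda$ large and put $M=(\log\Lambda)^{1/3}$. Divide each cell into subcells $q'$ of side $s'\approx s/\log\Lambda$. Call a cell *regular* if, for each of its subcells:

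- $3q'\setminus q'$ contains a circuit of $\{u_{s'}>-Ma_{s'}\}$ and a dual circuit of $\{u_{s'}<Ma_{s'}\}$;
- $u_s-u_{s'}$ oscillates by at most $Ma_{s'}$ on $3q'$;
- the bump $\varphi_{q'}$ of scale $s'$ for $3q'$ has a coefficient of modulus at most $M$.

By Lemma 1 and (iii), a cell is irregular with probability at most $C(\log\Lambda)^2e^{-M^{3/2}}$, which tends to zero. By (iv), every path across $\frac54Q\setminus Q$ meets at least $c\Lambda$ regular cells, outside an event of probability $Ce^{-c\Lambda}$. This event is spread, with weight of the same order, because ignoring the cells near any given one changes the count by a constant. By (7) and the ring bound, this event and the noncalm $f$ contribute at most $\frac14n(R/\Lambda)e^D$ to $E[N^p]$.

Now let $f$ be calm, let $q'$ lie in a regular cell of this annulus, and suppose that $N_{q'}\ge1$ of the $N$ clusters meet $q'$. One of them crosses the dual circuit, so $w-u_{s'}>-Ma_{s'}$ somewhere in $3q'$. The oscillation of $w-u_{s'}$ there is at most $CMa_{s'}$. Adding $CM\varphi_{q'}$ therefore opens the primal circuit and merges the $N_{q'}$ clusters. This lowers $F^p$ by at least $N^{p-1}(N_{q'}-1)$.

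The density of the bump coefficient is at least $e^{-CM^2}$ on the range involved. The expected decrease on this event is thus at most $e^{CM^2}\Delta(\varphi_{q'})$. Moreover $\sum_{q'}\varphi_{q'}\le C\varphi$ once $\gamma$ is so small that $a_{s'}\le2a_R$. Finally, outside the discarded events, the sum over the subcells of regular cells satisfies

$$\sum_{q'}(N_{q'}-1)_+\ge c\Lambda N-C\Lambda^3.$$

Treating $N\le C\Lambda^2$ separately and using (8), we find

$$n(R)\le C_p\Lambda^{2p}+C_p\Lambda^{-1}e^{CM^2}n(R/16)+\tfrac14n(R/\Lambda).$$

Since $e^{CM^2}=\Lambda^{o(1)}$, we can fix $\Lambda=\Lambda(p)$ so that the middle coefficient is at most $1/4$. Iteration gives $\limsup_Rn(R)\le2C_p\Lambda^{2p}$. ∎

### D. A lognormal network

We use Theorem 1.4 of Ref. [11], a quantitative form of the duality of planar conductors [18]. Let $\xi$ be the discrete Gaussian free field pinned at the origin. Give the bonds $xy$ of $[-n,n]^2$ conductances $e^{\beta'(\xi_x+\xi_y)}$, with $\beta'>0$. Then the resistance between any two given sites satisfies

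$$P\big(\text{resistance}\ge Ce^{Ct\sqrt{\log n}}\big)\le C'e^{-t^2}\log n\qquad(t\ge0), \tag{9}$$

where $C$ and $C'$ depend on $\beta'$.

Let $s'=Re^{-m}$ and $v=(u_R-u_{s'})/a_R$. Tile the plane by squares $H$ of side $32s'$, called *hubs*, and write $v(H)$ for the value at the center.

**Lemma 4.** *Fix $\beta,\epsilon,\alpha>0$ and $\Lambda$. Let $m$ be large and $\gamma\le m^{-2}$. Except with probability $e^{-\alpha m}$, the following holds for every cell $q\subset Q$ of side $R/\Lambda$. There is a random closed chain of side-adjacent hubs, winding around $q$ in $\frac52q\setminus\frac32q$, whose visiting probabilities $\theta_H$ satisfy*

$$\sum_H\theta_H^2e^{-\beta v(H)}\le e^{\epsilon m}.$$

*Proof.* Let $R_1\approx R/m^3$, and split $v=v_1+v_2$ into the scales below and above $R_1$. The variance of $v_2$ is $O(\log m)$. By (iii), $\beta|v_2|\le\epsilon m/4$ on $5Q$, except with probability $Ce^{-cm^2/\log m}$.

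Measure lengths in hubs, and let $n=R_1/32s'$. Replacing $a_s/a_R$ by 1 in (2) changes $v_1$ by a field of variance $O(\gamma^2m^3)=O(1)$. After this replacement its spectral density is

$$|k|^{-2}\int_{|k|/32}^{n|k|}\tau|\hat\chi(\tau)|^2d\tau=c|k|^{-2}\Big[1+O(|k|^2)+O\big(\min\{1,(n|k|)^{-2}\}\big)\Big],$$

which has bounded mass outside the Brillouin zone. The spectral density of $\xi$ is $c'|k|^{-2}[1+O(|k|^2)]$. Build both fields from the same Fourier noise. For a suitable $c''>0$, the difference $v_1(x)-v_1(0)-c''\xi_x$ then has bounded variance for $|x|\le Cn$.

With probability tending to 1, all these differences, the value $v_1(0)$, and the increments of $v_1$ between adjacent hubs are at most $m^{2/3}$ in modulus. Apply (9) with $\beta'=\beta c''/2$ and $t=m^{1/4}$. The unit current is acyclic, so it defines a random path that uses each bond with probability equal to its current.

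It follows that two neighboring points of a grid of spacing $R_1$ are, with probability tending to 1, *linked* in the following sense. A random chain of hubs joins them within distance $CR_1$, and satisfies $\sum_H\theta_H^2e^{-\beta v_1(H)}\le e^{\epsilon m/4}$. Links have finite-range dependence. By (iv), they form a circuit in each required annulus, except with probability $C\Lambda^2e^{-cm^3/\Lambda}$. Concatenating at most $Cm^6$ links and restoring $v_2$ gives a sum of at most $Cm^{12}e^{\epsilon m/2}$. ∎

### E. Renormalization of the resistance

For $h\ge0$, let $S_h(Q)$ be the set of bonds in $Q$ that lie on a path of $\{w>h\}$ reaching $\partial(3Q)$. For a function $V$ on the sites and a set $S$ of bonds, let $V(S)$ be the union of the intervals between $V(x)$ and $V(y)$, over $xy\in S$. Let $|V(S)|$ be its total length. If $S$ is connected, this is the oscillation of $V$ on $S$.

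Let $\mathcal E_U(V)$ be the sum of $[V(x)-V(y)]^2$ over the bonds of $\{w>0\}$ in $U$. Define $Y_h(Q)$ as the smallest number such that

$$|V(S_h(Q))|^2\le Y_h(Q)\,\mathcal E_{5Q}(V)\qquad\text{for all }V. \tag{10}$$

Thus $Y_h$ bounds the resistance, in the open network, along long paths that lie above level $h$. Clearly $Y_h(Q)\le CR^2$. For any set $\mathcal K$ of cells, Cauchy–Schwarz gives

$$\Big(\sum_{q\in\mathcal K}|V(S_h(q))|\Big)^2\le C|\mathcal K|\max_qY_h(q)\,\mathcal E_{5Q}(V). \tag{11}$$

In particular, for any blocking factor,

$$Y_h(Q)\le C\Lambda^2\max_qY_h(q). \tag{12}$$

**Proposition.** *Let $0<\epsilon<1$ and $p\ge4/\epsilon$. There are a bounded function $\Psi\ge1$ and a number $\gamma_0>0$ with the following property. For $\gamma<\gamma_0$ there is $K=K(\gamma,\lambda)$ such that, for all $R$ and all margins $\mu=h/a_R\ge0$,*

$$\|Y_h(Q)\|_p\le KR^{10\epsilon}\Psi(\mu). \tag{13}$$

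*Proof.* Constants may now depend on $p$ and $\epsilon$. Put $\alpha=2p+4$. The parameters are chosen in the following order.

1. A large blocking factor $\Lambda$, and then a small $\eta\in(0,1)$, specified below.
2. The slope $\beta_*=2\eta^{-1}\log\Lambda$, and $\delta=\epsilon/\beta_*$.
3. A constant $C_1$ such that, for all large $m$ and $\gamma\le m^{-2}$, $|v|\le C_1m$ on $5Q$ except with probability $e^{-(\alpha+1)m}$. We also fix a finite set of positive slopes that is $\epsilon/C_1$-dense in $[0,\beta_*]$.
4. A large $m$, and $\mu_0=(C_1+4)m$.
5. The profile $\Psi=e^\psi$. Here $\psi$ is convex and nonincreasing, has slope $-\beta_*$ on $[0,\mu_0+1]$, satisfies $\psi''\le\mu_0^{-2}$, and vanishes for large $\mu$.
6. A $\gamma_0$ small enough for the preceding lemmas. We also require $a_s\le2a_R$ and $\Psi(\mu a_R/a_s)\le2\Psi(\mu)$ for all $\mu$ and all $Re^{-m}\le s\le R$. This is possible because $\psi'$ is bounded and has bounded support.

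Choose $K$ so that (13) holds up to a scale beyond which all the lemmas apply. We proceed by induction on $R$. Put

$$y_\Lambda=K(R/\Lambda)^{10\epsilon}\Psi(\mu).$$

By the induction hypothesis, the variables $Y_h(q)$ satisfy the assumption of Lemma 2 with $x=2y_\Lambda$. By (7) and (12), a spread event of weight at most $C\Lambda^{-\alpha}e^D$, together with the noncalm $f$, contributes at most $Cy_\Lambda$ to the norm. We may discard such events at this cost. The same applies with $e^m$ in place of $\Lambda$.

*Small margins, $\mu\le\mu_0$.* Let $N$ be the number $N(Q)$ counted at level $h$. First discard the event $N>\Lambda^\epsilon$. It is spread, since $N$ can be bounded by either of two well-separated rings of squares of side $R/16$. Lemma 3, with a moment larger than $\alpha/\epsilon$, gives the required weight.

For each cell $q$, let $\varphi_q$ be its bump of scale $s=R/\Lambda$. Consider the level $h+\eta\sum_{q'\in\mathcal S}\varphi_{q'}$, where $\mathcal S$ is a set of other cells. Call $q$ *stable* if, for every $\mathcal S$, raising this level further by $\eta\varphi_q$ disconnects no two boundary sites within $5q$. Only a bounded number of choices of $\mathcal S$ matter.

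Fix one choice. Let $F_0$ and $F_1$ count the clusters of $5q$ that meet both $3q$ and $\partial(5q)$, before and after the rise. Then $F_0\le F_1$, with equality exactly when no boundary sites are disconnected. For calm $f$, Lemma 3 and the ring bound give $E[F_1\mid f]\le C\Lambda$. By (ii), for any integer $k$,

$$P(F_0<F_1\mid f)\le P(F_1>k\mid f)+\sum_{j\le k}\big[P(F_1\ge j\mid f)-P(F_0\ge j\mid f)\big]\le C\Lambda/k+Ck\eta.$$

Choose $k$ and then $\eta$ so that a cell is unstable with probability at most $\Lambda^{-\alpha-2}$. The event that two unstable cells are more than $20s$ apart is then spread, with weight at most $C\Lambda^{-\alpha}$. We discard it, leaving a bounded number of unstable cells.

Take one of the $N$ clusters and a function $V$. Let $x$ and $y$ be sites where $V$ attains its extremes on the cluster, and join them by a path in the cluster. Call a cell *exceptional* if it is unstable, or if $5q$ contains $x$ or $y$.

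Raise the level by $\eta\varphi_q$ at the nonexceptional cells, one after another. At each step, the portions of the path inside $5q$ join boundary sites of $5q$. By stability they can be replaced by portions lying above the new level. We treat the cells in 36 classes, within each of which the squares $5q$ are disjoint. The path then moves by at most $Cs$ in all and stays well inside $4Q$.

The final path still joins $x$ to $y$, so its image under $V$ covers that of the cluster. Each of its bonds lies in $S_h(q)$ for its cell $q$. It lies in $S_{h+\eta a_s}(q)$ unless $q$ is next to an exceptional cell or is itself exceptional. Over all $N$ clusters, at most $C\Lambda^\epsilon$ cells are of this last kind. Hence (11) gives

$$Y_h(Q)\le C\Lambda^\epsilon\max_qY_h(q)+C\Lambda^2\max_qY_{h+\eta a_s}(q).$$

In the second term the margin is larger by $\eta$, which multiplies $\Psi$ by $e^{-\beta_*\eta}=\Lambda^{-2}$. Using (6) and $4/p\le\epsilon$, we obtain $\|Y_h(Q)\|_p\le C\Lambda^{2\epsilon}y_\Lambda$. For large $\Lambda$ this proves (13).

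*Large margins, $\mu>\mu_0$.* If $D>\delta m/10$, then (6) and (12) give

$$E[Y_h(Q)^p]\le C\Lambda^{2p+4}y_\Lambda^pe^{D/\Lambda}\le y_\Lambda^pe^D$$

for large $m$, which suffices. We may therefore assume that $g$ oscillates by at most $\delta ma_R$ on $5Q$.

Using the blocking factor $e^m$, with fine cells of side $s'=Re^{-m}$, we discard the following events:

- Lemma 4 fails for one of the chosen slopes, or $|v|>C_1m$ somewhere in $5Q$;
- $3Q\setminus Q$ has no dual circuit of $\{u_R<\delta ma_R\}$;
- for some hub $H\subset4Q$, the annulus $3H\setminus H$ has no circuit $\Gamma_H$ of $\{u_{s'}>-\delta ma_R\}$.

The first event depends only on $v$. The other two are spread, because each annulus contains two well-separated annuli, both of which must fail. By Lemma 1 their weight is at most $Ce^{2m}e^{-(\delta m/2)^{3/2}}\le e^{-\alpha m}$.

If $g\le h-\delta ma_R$ throughout $5Q$, the dual circuit makes $S_h(Q)$ empty and $Y_h(Q)=0$. Otherwise $g\ge h-2\delta ma_R$ throughout $5Q$. By calmness, $g+a_Rv$ oscillates by at most $Cm^{2/3}a_R\le\delta ma_R$ on each $3H$. Thus $\Gamma_H$ lies above the level $\mu_Ha_R$, where

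$$\mu_H=\mu-4\delta m+v(H)\ge0.$$

Let $X$ be the maximum of $Y_{\mu_Ha_R}(q')/\Psi(\mu_H)$ over the hubs with $\mu_H\ge0$ and the fine cells $q'\subset3H$. The levels $\mu_H$ are determined by $v$. The induction hypothesis and (6) therefore give

$$\|X\|_p\le Ce^{\epsilon m}K(Re^{-m})^{10\epsilon}.$$

Each bond of $\Gamma_H$ belongs to $S_{\mu_Ha_R}(q')$ for its fine cell, so

$$|V(\Gamma_H)|^2\le CX\Psi(\mu_H)\,\mathcal E_{5H}(V).$$

Choose a slope $\beta$ from our finite set within $\epsilon/C_1$ of $-\psi'(\mu)$. Since $|\mu_H-\mu|\le\mu_0$, Taylor's formula gives

$$\Psi(\mu_H)\le C\Psi(\mu)\,e^{5\epsilon m}e^{-\beta v(H)}.$$

For each cell $q\subset Q$ of side $R/\Lambda$, average over the random chain of Lemma 4. By Cauchy–Schwarz, some realization of it satisfies

$$\sum_{H\in\text{chain}}|V(\Gamma_H)|\le\sum_H\theta_H|V(\Gamma_H)|\le C\big[X\Psi(\mu)e^{6\epsilon m}\mathcal E_{5Q}(V)\big]^{1/2}.$$

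Circuits around adjacent hubs intersect. Their union along the chain is thus connected, and it separates $q$ from $\partial(3q)$. The unions for adjacent cells also intersect. Together they form a connected set $\Gamma$, and $V(\Gamma)$ is an interval at most $\Lambda^2$ times as long as the last bound.

A bond of $S_h(Q)$ in a cell $q$ is joined to $\Gamma$ within $3q$ by bonds that belong to the sets $S_h$ of those nine cells. Its image is therefore within $C[\max_qY_h(q)\,\mathcal E_{5Q}(V)]^{1/2}$ of $V(\Gamma)$. We conclude that

$$Y_h(Q)\le C\max_qY_h(q)+C\Lambda^4e^{6\epsilon m}\Psi(\mu)X.$$

Including the discarded events, the norm is at most

$$C\big(\Lambda^{-9\epsilon}+\Lambda^4e^{-3\epsilon m}\big)KR^{10\epsilon}\Psi(\mu).$$

For large $\Lambda$, and then large $m$, this proves (13). ∎

*Proof of Theorem 1.* Apply the Proposition with $h=0$ and $\epsilon p\ge14$, conditionally on $g=u-u_R$. By (iii), $E[e^D]\le C$. Markov's inequality and a union bound show that, except with probability $O(L^{-12})$, we have $Y_0(Q)\le L^{11\epsilon}$ for every dyadic square $Q$ of the reservoir.

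On $J$, take a path from $A$ to $B$ in the square of side $L/2$, and let $d$ be its diameter. If $d$ is bounded, so is $\Omega$. Otherwise cover the path by a bounded number of dyadic squares of side about $d/100$. Each of its bonds lies in the corresponding $S_0(Q)$, and each $5Q$ lies in the reservoir. By (10), for every $V$,

$$|V(A)-V(B)|^2\le CL^{11\epsilon}\mathcal E_{\rm reservoir}(V).$$

Dirichlet's principle gives $\Omega\le CL^{11\epsilon}$. Dividing the error by $P(J)\ge cL^{-2}$, renaming $\epsilon$, and using (3) completes the proof. ∎

### F. Strict inequalities

We now prove Theorem 2. Fix any $0<\gamma<2$ and let constants depend on it. The argument combines the exclusion of straight runs [8] with a porosity count [19].

For large $\Lambda$, put

$$r_j=r\Lambda^{-j},\qquad s_j=2r_j\Lambda^{-1/2},\qquad t_j=r_j\Lambda^{-1/4}\qquad(0\le j<k),$$

where $k$ is defined by $2\le r\Lambda^{-k}<2\Lambda$. A point is *sealed* at scale $j$ if a dual circuit within distance $10s_j$ of it surrounds the disk of radius $2s_j$ about it. Scale $j$ is *blocking* at a site $x$ if every segment of length $r_j/8$ in the annulus $r_j/8\le|y-x|\le2r_j$ contains a sealed point.

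We claim that, except with probability $O(r^{-14})$, at least half of the scales are blocking at every site of the reservoir.

Fix $x$ and a grid of spacing $s_j$. By (i) and (ii), a grid point is surrounded by a dual circuit of $\{u_{t_j}<-a_{s_j}\}$, between radii $4s_j$ and $8s_j$, with probability at least $c$. Each segment passes within $s_j$ of $c\Lambda^{1/4}$ grid points whose events are independent, and $\Lambda^C$ such families suffice for all segments. Every segment therefore passes within $s_j$ of a surrounded grid point, except with probability $\Lambda^Ce^{-c\Lambda^{1/4}}$. These failures are independent for different $j$.

In the absence of such a failure, scale $j$ is blocking provided that $|u-u_{t_j}|\le a_{s_j}$ within distance $3r_j$ of $x$. Let $G_i$ be the supremum of $|u_{t_{i-1}}-u_{t_i}|/a_{t_i}$ within distance $3r_i$, with $t_{-1}=\infty$. The $G_i$ are independent, $E[e^{G_i}]\le C\Lambda$, and

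$$\sup|u-u_{t_j}|/a_{s_j}\le C\Lambda^{-\gamma/8}\sum_{i\le j}\Lambda^{-\gamma(j-i)/2}G_i.$$

If the proviso fails at $k/4$ scales, then $\sum_iG_i\ge c\Lambda^{\gamma/8}k$. This has probability at most $(C\Lambda)^ke^{-c\Lambda^{\gamma/8}k}$.

For large $\Lambda$, failure of either kind at $k/4$ scales thus has probability $O(r^{-18})$. A union bound over the $O(r^4)$ sites proves the claim. Since $P(J)\ge cr^{-4}$, the conditional error is $O(r^{-10})$. For uncorrelated bonds the same argument applies, with no shift and no coarse field.

*Length.* A piece of generation $j$ is a portion of an open path, stopped when it first reaches distance $r_j$ from its starting point. It splits into $n\ge\Lambda$ consecutive pieces of generation $j+1$ and a remainder.

Suppose the piece contains a site at which scale $j$ is blocking. Its chord then contains a sealed point, so the piece cannot stay within $s_j$ of the chord. For some point of the piece, the distances to the two ends therefore add up to at least

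$$(r_j^2+4s_j^2)^{1/2}\ge(\Lambda+4)r_j/\Lambda.$$

This sum is at most $(n+3)r_j/\Lambda$, so $n\ge\Lambda+1$.

Descend from a piece of generation 0 by choosing a subpiece uniformly at each step. Each final piece is reached with probability at most $\Lambda^{-k}(1+1/\Lambda)^{-k/2}$. There are thus at least $\Lambda^k(1+1/\Lambda)^{k/2}\ge r^{1+c}$ final pieces for large $r$, each of length at least 2.

*Volume.* Use nested tilings by squares of side $r_j$. A tile containing a site at which scale $j$ is blocking contains a sealed point. The subtile containing that point meets no cluster of diameter $r$ or more. At most $\Lambda^2-1$ of its subtiles therefore meet the backbone.

Descend by choosing uniformly among the subtiles that meet the backbone. Each final tile is reached with probability at least $\Lambda^{-2k}(1-\Lambda^{-2})^{-k/2}$. Hence

$$M_{bb}\le CL^2(1-\Lambda^{-2})^{k/2}\le L^2r^{-c}$$

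for large $r$. Together with (3), this proves Theorem 2. ∎

## IV. DISCUSSION

For every $\gamma$, tracer paths in the critical network are fractal and breakthrough is faster, by a power of $r$, than in a homogeneous medium. Both anomalies disappear as $\gamma\to0$. Since $d_l$ and $d_t$ approach their homogeneous values without reaching them, each takes infinitely many values. Long-range correlations therefore produce infinitely many universality classes of transport. For small $\gamma$, Eqs. (4) and (5) also prove the ordering that Ref. [6] inferred from simulations at one value of $\gamma$.

The results can be compared with the formulas of Ref. [7]. With $H=-\gamma/2$ denoting the Hurst exponent, these read

$$d_\Omega=\frac{16}{41}-H-\frac{7H^2}{25},\qquad d_{bb}=\frac{39}{20}(1+H)-\frac{166}{101}H.$$

In our model the limits at $\gamma\to0$ are 0 and 2 instead. Those fits were made for site percolation on the triangular lattice. If the exponents are independent of the lattice, as is assumed there, neither formula can hold near $\gamma=0$. The limit 1 proposed there for the shortest-path dimension is confirmed, because the shortest path is no longer than $\bar l$.

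Several questions remain open. The proof gives no usable value of $\gamma_0$ or rate of convergence, so at $\gamma=0.5$ it establishes only $d_l>1$ and $d_t<2$. We have not proved that the exponents exist as limits or vary monotonically with $\gamma$. Our exponents refer to reservoirs with $L=r^{1+o(1)}$, and we have not treated the tails of the distributions of $l$ and $t_{\min}$, which probe distances much larger than $r$.
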